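\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem*{algorithm*}{Algorithm}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\btw}{\operatorname{btw}}
\newcommand{\bpw}{\operatorname{bpw}}
\newcommand{\TAR}{\textup{\textsc{tar}}}
\newcommand{\WTAR}{\textup{\textsc{wtar}}}
\newcommand{\MTJ}{\textup{\textsc{mtj}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
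\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\title{Sampling Independent Sets in Hereditary Graph Classes:\\
From Reconfiguration Thresholds to Bipartite Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reconfiguration thresholds measure how hard it is to turn one independent set into another, and one reason to study them is to learn when independent sets can be sampled efficiently. We show that this is possible whenever the symmetric difference of any two independent sets induces a graph of bounded treewidth. On graphs with this property, known as bounded bipartite treewidth, we give a polynomial-time sampler and an FPRAS for the hard-core model at all polynomially bounded fugacities. This answers a question of Dyer, Greenhill and M\"uller. It covers even-hole-free graphs and every hereditary class with a bounded threshold for multiple token jumping. Among minor-closed restrictions on the symmetric difference, bounded treewidth is the exact boundary for an FPRAS unless $\mathrm{NP}=\mathrm{RP}$. We also characterize the hereditary classes on which the Glauber dynamics mixes in time polynomial in the size and the vertex fugacities. They are the classes of bounded bipartite pathwidth, or equivalently, those with a bounded weighted threshold for token addition and removal.
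\end{abstract}

\section{Introduction}

A reconfiguration rule specifies small steps between the feasible solutions of a problem. For independent sets, viewed as placements of tokens, two standard rules are \emph{Token Addition Removal} (TAR), which adds or removes one token at a time, and \emph{Token Jumping}~\cite{KMM12}. De Berg, Jansen and Mukherjee~\cite{BJM16} studied the \emph{thresholds} of these rules: how many tokens must be held back under TAR, and how many must move at once under \emph{Multiple Token Jumping} (MTJ), to connect all independent sets of equal size. They showed that the thresholds of a hereditary class depend only on its bipartite members. The reason is that $A$ can be reconfigured to $B$ inside the bipartite \emph{exchange graph} $G[A\sd B]$.

Their motivating application is the \emph{hard-core model}, in which an independent set $A$ has probability proportional to $\prod_{v\in A}\lambda_v$ for given \emph{fugacities} $\lambda_v$. The \emph{Glauber dynamics} samples this model by random TAR steps. For a fixed graph and growing fugacity, its speed is governed by reconfiguration barriers~\cite{NZB16}, and it is suggested informally in~\cite{BJM16} that fast mixing amounts to a small TAR threshold. For algorithms, however, the size of the graph must grow as well. This leads to the question we address: which restrictions on exchange graphs make independent sets easy to sample and to count?

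Jerrum and Sinclair~\cite{JS89} proved rapid mixing for matchings, whose exchange graphs consist of paths and cycles. Dyer, Greenhill and M\"uller~\cite{DGM21} extended this to graphs of bounded \emph{bipartite pathwidth}, that is, graphs whose exchange graphs have bounded pathwidth. For \emph{bipartite treewidth} $t$ their theorem gives the running time $n^{O(t\log n)}$, and they asked whether polynomial time is possible. Eppstein and Frishberg~\cite{EF23} obtained mixing time $n^{O(t)}$ under the much stronger assumption that $G$ itself has treewidth $t$. Marin~\cite{M25} showed that the Glauber dynamics can need quasi-polynomial time on graphs of bounded tree-independence number. These graphs have bounded bipartite treewidth, so a positive answer needs a different algorithm.

\subparagraph*{Our contribution.}
Our main result, Theorem~\ref{thm:main}, gives such an algorithm. For $n$-vertex graphs of bipartite treewidth at most $t$ and fugacities at most $\Lambda$, it samples the hard-core model in $(1+n\Lambda)^{3t+O(1)}$ steps, and it yields a fully polynomial randomized approximation scheme (FPRAS) for the partition function when $t$ is fixed and $\Lambda$ is polynomially bounded. The algorithm maintains many independent sets. Besides TAR steps it uses one further rule, in which two sets trade a connected component of their exchange graph. It never computes a decomposition, and it makes no assumption on $G$ beyond its bipartite induced subgraphs.

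The treewidth condition is best possible in the following sense. Require all exchange graphs to lie in a minor-closed class $\cM$, and set all fugacities to one. Theorem~\ref{thm:trichotomy} shows that exactly three cases occur.
\begin{itemize}
\item If $\cM$ has bounded pathwidth, then the Glauber dynamics mixes in polynomial time~\cite{DGM21}.
\item If $\cM$ has unbounded pathwidth but bounded treewidth, then the Glauber dynamics needs time $n^{\Theta(\log n)}$ in the worst case, and yet there is an FPRAS.
\item If $\cM$ has unbounded treewidth, then there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. This is a quick consequence of~\cite{GJM15}.
\end{itemize}

We also determine how thresholds relate to the Glauber dynamics. A small TAR threshold does not ensure fast mixing: chordal graphs have threshold one and can have mixing time $n^{\Omega(\log n)}$ (Theorem~\ref{thm:slow}). With vertex weights, the suggestion of~\cite{BJM16} becomes true. For every hereditary class, polynomial mixing is equivalent to a bounded weighted TAR threshold, and also to bounded bipartite pathwidth (Theorem~\ref{thm:glauber}). This is a converse to the theorem of~\cite{DGM21}. Theorem~\ref{thm:slow} further shows that the exponent $O(t)$ in~\cite{EF23} is optimal. Thus the mixing time has no bound of the form $f(t)\,n^{O(1)}$ in terms of treewidth, which answers a question raised in~\cite{EF23,M25}.

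Our algorithm builds on earlier ideas. The plan of proving a restricted Poincar\'e inequality for two copies and amplifying it by replication is due to OpenAI's FPRAS for perfect matchings~\cite{OAI26}; see also Liu and Meng~\cite{LM26}. Section~\ref{sec:replicas} is a self-contained version of such an amplification, and we claim no novelty for the principle. Trading components between two samples is a classical device~\cite{BB00,H01}, used for the hard-core model on hereditary classes by Jerrum~\cite{J24}. Our counting of encodings follows~\cite{JS89,DGM21}. The new ingredient is a two-copy inequality for exchange graphs of bounded treewidth (Theorem~\ref{thm:twocopy}). A TAR sequence has to keep the tokens of about $\log n$ nested separators in its buffer at the same time. We use instead a linear identity, indexed by an elimination forest, in which each term involves only one separator.

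\subparagraph*{Applications.}
The largest hereditary class with threshold one, under either rule, is the class of even-hole-free graphs. Quasi-polynomial counting algorithms for this class follow from~\cite{DGM21} and from~\cite{CGHLS25}. We obtain an FPRAS for it, and more generally for graphs with no long even hole and no large induced biclique. We also settle which thresholds by themselves guarantee an FPRAS, up to the open status of \#BIS, the problem of counting independent sets in bipartite graphs. Every finite MTJ threshold does, and so does TAR threshold one, whereas a class with TAR threshold two can be as hard as \#BIS.

\subparagraph*{Organization.}
Sections~\ref{sec:prelim} and~\ref{sec:basic} collect definitions and basic facts. Section~\ref{sec:exchange} proves the main result and derives the applications. Section~\ref{sec:glauber} treats the Glauber dynamics, and Section~\ref{sec:beyond} treats unbounded bipartite treewidth.

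\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Throughout, $G=(V,E)$ has $n\ge2$ vertices, and $V$ carries a fixed linear order. Disjoint nonempty vertex sets are ordered by their least vertices. We identify a connected component with its vertex set. The open and closed neighborhoods of a set $S$ are $N(S)$ and $N[S]$, and we abbreviate $S\cup\{v\}$ and $S\setminus\{v\}$ to $S+v$ and $S-v$. A \emph{hole} is an induced cycle of length at least four. A class is \emph{hereditary} if it is closed under induced subgraphs.

\begin{definition}[{\cite{DGM21}}]
The \emph{bipartite treewidth} $\btw(G)$ and the \emph{bipartite pathwidth} $\bpw(G)$ are the largest treewidth and the largest pathwidth of an induced bipartite subgraph of $G$.
\end{definition}

The value of a graph parameter on a class is its supremum over the class. We use the following standard results.

\begin{fact}[{\cite{RS83,RS86}}]\label{fact:minors}
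The graphs excluding a fixed forest as a minor have bounded pathwidth. The graphs excluding a fixed planar graph as a minor have bounded treewidth.
\end{fact}

Recall that a graph with a minor of maximum degree at most three contains a subdivision of that minor as a subgraph.

\begin{fact}[{\cite{BC09}}]\label{fact:iso}
There is a constant $c_0>0$ with the following property. For every $d$, the complete binary tree $T_d$ of depth $d$ admits an integer $i\le|V(T_d)|$ such that each set of $i$ vertices has at least $c_0d$ neighbors outside it.
\end{fact}

An \emph{elimination forest} of a graph $H$ is built as follows. Its \emph{nodes} are connected vertex sets, and its roots are the components of $H$. Each node $C$ has a \emph{pivot} $v_C\in C$, and the children of $C$ are the components of $H[C-v_C]$. Every vertex is the pivot of exactly one node. The next lemma is well known.

\begin{lemma}\label{lem:forest}
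A graph $H$ of treewidth at most $t$ has an elimination forest with $|N_H(C)|\le t$ for every node $C$.
\end{lemma}
\begin{proof}
Take a chordal supergraph $H'$ of $H$ with an ordering in which the later neighbors of each vertex form a clique of size at most $t$. Let $v_C$ always be the last vertex of $C$ in this ordering. A vertex $u\in N_H(C)$ is the pivot of a proper ancestor of $C$, so it comes after $v_C$. Consider a shortest path in $H'$ from $v_C$ to $u$ with interior in $C$. If it had an interior vertex, the earliest one could be bypassed. Hence $u$ is one of the at most $t$ later neighbors of $v_C$ in $H'$.
\end{proof}

Let $P$ be a finite irreducible Markov chain that is reversible with respect to $\pi$. Its Dirichlet form is $\cE(F)=\frac12\sum_{x,y}\pi(x)P(x,y)(F(x)-F(y))^2$. Its \emph{relaxation time} $\trel$ is the least constant such that $\Var_\pi(F)\le\trel\,\cE(F)$ for all $F$. Its \emph{mixing time} is the number of steps needed to come within total variation distance $1/4$ of $\pi$ from every initial state.

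\begin{fact}[{\cite[Chapters 12 and 13]{LP17}}]\label{fact:markov}
Suppose that $P$ has no negative eigenvalue. Started at $x$, the chain is within distance $\varepsilon$ of $\pi$ after $\lceil\trel\ln(1/(\varepsilon\pi(x)))\rceil$ steps. Its mixing time is at least $(\trel-1)\ln2$.
\end{fact}

If every transition that leaves a set $\cA$ ends in a set $\cB$, then the indicator function of $\cA$ shows that
\begin{equation}\label{eq:bottleneck}
\trel\ \ge\ \frac{\min\{\pi(\cA),1-\pi(\cA)\}}{2\pi(\cB)}.
\end{equation}

\section{Definitions and Basic Facts for Sampling}\label{sec:basic}

\subparagraph{The hard-core model.}
Let $\Omega$ be the set of independent sets of $G$. Let $\Lambda\ge1$ be an integer and let $0<\lambda_v\le\Lambda$ for all $v\in V$. For $R\subseteq V$ put $\lambda(R)=\prod_{v\in R}\lambda_v$. The partition function is $Z=\sum_{A\in\Omega}\lambda(A)$, and the hard-core distribution is $\mu(A)=\lambda(A)/Z$. An FPRAS computes $Z$ within a factor $1\pm\varepsilon$, with probability at least $3/4$, in time polynomial in the input size and $1/\varepsilon$.

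Integer fugacities can be simulated by a \emph{clique blow-up}. Replace each vertex $v$ by a clique of size $\lambda_v$, and join the cliques of adjacent vertices completely. The resulting graph has exactly $Z$ independent sets. If an induced bipartite subgraph of it contains two vertices of the same clique, then they form a component, since a further neighbor would create a triangle. This proves the following.

\begin{proposition}\label{prop:blowup}
Every induced bipartite subgraph of a clique blow-up of $G$ is isomorphic to the disjoint union of an induced bipartite subgraph of $G$ and some isolated edges.
\end{proposition}

\subparagraph{Token addition and removal.}
A \emph{TAR sequence} is a sequence of independent sets in which consecutive sets differ in one vertex. The threshold $\TAR(G)$ is the least $k$ such that any two independent sets $I,J$ of equal size are joined by a TAR sequence whose members have size at least $|I|-k$. The threshold $\MTJ(G)$ is the least $k$ such that any two such sets are joined by a sequence of independent sets of size $|I|$, with at most $k$ vertices replaced in each step.

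A \emph{Glauber update} of $A$ at $v$ does nothing if $v$ has a neighbor in $A$. Otherwise it moves to $A+v$ with probability $\lambda_v/(1+\lambda_v)$, and to $A-v$ with the remaining probability. The Glauber dynamics updates a uniformly random vertex. It is an average of orthogonal projections, so Fact~\ref{fact:markov} applies to it. For $g:\Omega\to\mathbb R$ define
\[
\cL_\mu(g)=\sum_{A\in\Omega}\mu(A)\sum_{v\in A}\bigl(g(A)-g(A-v)\bigr)^2 .
\]
The Dirichlet form of the Glauber dynamics is at least $\cL_\mu(g)/(2n\Lambda)$.

\subparagraph{Component exchange.}
For $A,B\in\Omega$, let $\cC(A,B)$ be the set of components of the exchange graph $H=G[A\sd B]$. \emph{Exchanging} $C\in\cC(A,B)$ produces the pair $(A\sd C,B\sd C)$. For $F:\Omega^2\to\mathbb R$ define
\[
\cX_\mu(F)=\sum_{A,B\in\Omega}\mu(A)\mu(B)\sum_{C\in\cC(A,B)}\bigl(F(A\sd C,B\sd C)-F(A,B)\bigr)^2 .
\]
More generally, let $R\subseteq A\sd B$ and let $S$ be a union of components of $H-R$. Removing the tokens on $R$ and exchanging $S$ gives
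\[
A^{R,S}=(A\setminus R)\sd S,\qquad B^{R,S}=(B\setminus R)\sd S .
\]
These sets are independent, because no edge joins $S$ to $(A\cup B)\setminus(R\cup S)$. Writing $(A',B')=(A^{R,S},B^{R,S})$, we have
\begin{equation}\label{eq:encode}
A\cap B=A'\cap B',\qquad A\sd B=(A'\sd B')\cup R,\qquad \mu(A)\mu(B)=\lambda(R)\,\mu(A')\mu(B').
\end{equation}
We will combine this with the estimate
\begin{equation}\label{eq:guess}
\sum_{R\subseteq V,\ |R|\le k}\lambda(R)\ \le\ (1+n\Lambda)^k .
\end{equation}

\section{Sampling by Component Exchange}\label{sec:exchange}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with $\btw(G)\le t$, with positive rational fugacities at most $\Lambda$, and let $0<\varepsilon<1$. Given $G$, the fugacities, $t$ and $\varepsilon$, a randomized algorithm can
\begin{enumerate}[{\normalfont(i)}]
\item output an independent set whose distribution is within total variation distance $\varepsilon$ of $\mu$, using $(1+n\Lambda)^{3t+O(1)}\ln(2/\varepsilon)$ steps;
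\item compute $Z$ within a factor $1\pm\varepsilon$, with probability at least $3/4$, using $(1+n\Lambda)^{3t+O(1)}\varepsilon^{-2}\ln(2/\varepsilon)$ steps.
\end{enumerate}
The constants are absolute, and each step takes time polynomial in the input size and $\ln(1/\varepsilon)$.
\end{theorem}

\subsection{Variance in Terms of Bipartite Treewidth}

For $g,h:\Omega\to\mathbb R$, let $g\oplus h$ be the function $(A,B)\mapsto g(A)+h(B)$. The next theorem says that $g$ is nearly constant if TAR steps hardly change $g$ and exchanges hardly change $g\oplus h$.

\begin{theorem}\label{thm:twocopy}
Let $\btw(G)\le t$ and put $K=3n(1+n\Lambda)^{t+1}$. Then for all $g,h:\Omega\to\mathbb R$,
\begin{equation}\label{eq:twocopy}
\Var_\mu(g)\ \le\ K\bigl(\cL_\mu(g)+\cX_\mu(g\oplus h)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
We first give every possible component a value that does not depend on the sets surrounding it. A \emph{piece} is an ordered pair $(P,Q)$ of disjoint independent sets such that $G[P\cup Q]$ is nonempty and connected. Let $\mu_{P,Q}$ be the hard-core distribution of $G-N[P\cup Q]$, and define
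\[
\delta(P,Q)=\E_{X\sim\mu_{P,Q}}\bigl[g(X\cup Q)-g(X\cup P)\bigr].
\]
For $C\in\cC(A,B)$ define the \emph{residual}
\[
\rho(A,B,C)=g(A\sd C)-g(A)-\delta(A\cap C,B\cap C).
\]

\begin{claim}\label{claim:residual}
$\displaystyle\sum_{A,B}\mu(A)\mu(B)\sum_{C\in\cC(A,B)}\rho(A,B,C)^2\le\cX_\mu(g\oplus h)$.
\end{claim}
\begin{claimproof}
Group the triples $(A,B,C)$ on both sides by the piece $(P,Q)=(A\cap C,B\cap C)$. A vertex of $N(C)$ is not in $A\sd B$, since $C$ is a component. It is not in $A\cap B$, since $A$ and $B$ are independent. Hence the triples of a given piece are exactly
\[
(A,B,C)=(X\cup P,\ Y\cup Q,\ P\cup Q),
\]
where $X$ and $Y$ are arbitrary independent sets of $G-N[P\cup Q]$. Within the group, $\mu(A)\mu(B)$ is proportional to $\mu_{P,Q}(X)\mu_{P,Q}(Y)$, so we may regard $X$ and $Y$ as independent samples from $\mu_{P,Q}$.

Exchanging $C$ changes $g\oplus h$ by $a(X)+b(Y)$, where $a(X)=g(X\cup Q)-g(X\cup P)$ and $b(Y)=h(Y\cup P)-h(Y\cup Q)$. The residual equals $a(X)-\E a$. The claim follows from
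\[
\E\bigl(a(X)+b(Y)\bigr)^2\ \ge\ \Var(a)+\Var(b)\ \ge\ \Var(a). \qedhere
\]
\end{claimproof}

Next we express $g(B)-g(A)$ through residuals and TAR steps. For each pair $(A,B)$, fix an elimination forest of $H=G[A\sd B]$ as in Lemma~\ref{lem:forest}. Associate three terms with each node $C$.
\begin{itemize}
\item The \emph{outer term} is $\rho(A^{R,S},B^{R,S},C)$. Here $R=\emptyset$ if $C$ is a root, and $R=N_H(C')+v_{C'}$ if $C$ has parent $C'$. The set $S$ is the union of the siblings that precede $C$, where the roots count as siblings of each other.
\item The \emph{inner term} is $-\rho(A^{R,S},B^{R,S},C)$, with $R=N_H(C)$ and $S=\emptyset$.
\item The \emph{pivot term} is $\pm\bigl(g(A^{R,S})-g(A^{R,S}-v_C)\bigr)$, with $R=N_H(C)$. If $v_C\in A$, we take $S=\emptyset$ and the minus sign. If $v_C\in B$, we take $S=C$ and the plus sign. In both cases $v_C\in A^{R,S}$.
\end{itemize}
In each case $|R|\le t+1$, the set $C$ is a component of $H-R$, and $S$ is a union of components of $H-R$.

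\begin{claim}\label{claim:identity}
The sum of these terms over all nodes equals $g(B)-g(A)$.
\end{claim}
\begin{claimproof}
Write $\delta(C)=\delta(A\cap C,B\cap C)$, and let $\mathrm{out}(C)$, $\mathrm{in}(C)$ and $\mathrm{piv}(C)$ be the three terms. In the outer term $S$ is disjoint from $C$, so
\[
\delta(C)+\mathrm{out}(C)=g(A^{R,S\cup C})-g(A^{R,S}).
\]
These differences telescope over a family of siblings. For the roots this gives
\begin{equation}\label{eq:roots}
g(B)-g(A)=\sum_{C\text{ root}}\bigl(\delta(C)+\mathrm{out}(C)\bigr).
\end{equation}
Now let $C$ be any node, and put $v=v_C$ and $R=N_H(C)$. Then
\begin{align}
\delta(C)&=\mathrm{in}(C)+g(A^{R,C})-g(A^{R,\emptyset})\notag\\
&=\mathrm{in}(C)+\mathrm{piv}(C)+g(A^{R+v,\,C-v})-g(A^{R+v,\,\emptyset})\notag\\
&=\mathrm{in}(C)+\mathrm{piv}(C)+\sum_{C''\text{ child of }C}\bigl(\delta(C'')+\mathrm{out}(C'')\bigr).\label{eq:node}
\end{align}
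To check the second equality, note that if $v\in A$, then $A^{R+v,C-v}=A^{R,C}$ and $A^{R+v,\emptyset}=A^{R,\emptyset}-v$. If $v\in B$, then $A^{R+v,C-v}=A^{R,C}-v$ and $A^{R+v,\emptyset}=A^{R,\emptyset}$. The third equality is the telescoping sum over the children of $C$. Substituting~\eqref{eq:node} repeatedly into~\eqref{eq:roots} proves the claim.
\end{claimproof}

There are at most $3n$ terms. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
2\Var_\mu(g)=\sum_{A,B}\mu(A)\mu(B)\bigl(g(B)-g(A)\bigr)^2
\le 3n\sum_{A,B}\mu(A)\mu(B)\sum_{\text{terms }\tau\text{ of }(A,B)}\tau^2 .
\end{equation}
It remains to bound the weight with which each square occurs in the last sum. Put $M=(1+n\Lambda)^{t+1}$.

\begin{claim}\label{claim:congestion}
Each square $\rho(A',B',C)^2$ occurs with total weight at most $2M\mu(A')\mu(B')$. Each square $(g(A')-g(A'-v))^2$ with $v\in A'$ occurs with total weight at most $2M\mu(A')$.
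\end{claim}
\begin{claimproof}
Consider a term of a node $C$ of $(A,B)$, and let $(A',B')=(A^{R,S},B^{R,S})$. By~\eqref{eq:encode}, the sets $A',B',R$ determine $H$ and $A\cap B$.

Suppose that the term is an outer or an inner term, and that we know $C$ and which of the two kinds it is. We show that $(A,B)$ is then determined. An outer term has $R=\emptyset$ exactly when $C$ is a root. In that case we recover $(A,B)$ by exchanging the components of $H$ that precede $C$. In every other case, $R\cup S$ lies in the component $\Gamma$ of $H$ that contains $C$. So $(A,B)$ agrees with $(A',B')$ outside $\Gamma$, and also on $C$. The connected graph $H[\Gamma]$ has a unique bipartition, and any vertex of $C$ tells us which side belongs to $A$. Thus each of the two kinds and each $R$ account for at most one occurrence of $\rho(A',B',C)^2$. Its weight is $\lambda(R)\mu(A')\mu(B')$ by~\eqref{eq:encode}, and~\eqref{eq:guess} gives the first bound.

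For a pivot term with pivot $v$, the set $R\cup S$ lies in the component of $H$ that contains $v$. Hence $(A,B)$ is determined by $A',B',R,v$ and the information whether $v\in A$. Each pair has at most one node with pivot $v$. Summing the weight $\lambda(R)\mu(A')\mu(B')$ over the two possibilities, over $R$ and over $B'$ gives the second bound.
\end{claimproof}

By~\eqref{eq:cs} and Claims~\ref{claim:residual} and~\ref{claim:congestion}, we obtain $2\Var_\mu(g)\le 6nM\bigl(\cL_\mu(g)+\cX_\mu(g\oplus h)\bigr)$, which proves Theorem~\ref{thm:twocopy}.
\end{proof}

\subsection{Mixing Time of the Exchange Dynamics}\label{sec:replicas}

Theorem~\ref{thm:twocopy} controls only additive functions of two copies. To handle arbitrary functions we use many copies, arranged in levels of increasing fugacity. The non-additive part at one level will be charged to the level below, where it is spread over all copies.

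Let $m$ be the least integer with $(1+1/n)^m\ge n\Lambda$, so that $m=O(n\log(n\Lambda))$. For $0\le\ell\le m$, let $\mu_\ell$ and $Z_\ell$ be the distribution and the partition function for the fugacities $(1+1/n)^{\ell-m}\lambda_v$. Then $\mu_m=\mu$, and the fugacities at level $0$ are at most $1/n$. As $(1+1/n)^n<3$, we have
\begin{equation}\label{eq:ladder}
Z_0\le3,\qquad Z_{\ell-1}\le Z_\ell\le3Z_{\ell-1},\qquad \mu_\ell(A)\le3\mu_{\ell-1}(A).
\end{equation}
Take $\kappa=48nK$ copies at each level, with $K$ as in Theorem~\ref{thm:twocopy}. Number the $D=(m+1)\kappa$ copies so that lower levels come first, and let $\ell(i)$ be the level of copy $i$. A state is a tuple $(A_1,\dots,A_D)\in\Omega^D$, and the target distribution is $\pi=\bigotimes_i\mu_{\ell(i)}$.

\begin{algorithm*}[Exchange dynamics]
Start with all sets empty. In each step choose a copy $i$ and a vertex $v$ uniformly at random, and do one of the following.
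\begin{enumerate}
\item With probability $1/2$, do nothing.
\item With probability $1/4$, make a Glauber update of $A_i$ at $v$ with the fugacities of level $\ell(i)$.
\item With probability $1/4$, attempt an exchange. If $\ell(i)\ge1$, choose a uniformly random copy $j$ at level $\ell(i)-1$. If $v$ lies in a component $C\in\cC(A_i,A_j)$, exchange $C$ between $A_i$ and $A_j$ with probability $\min\{1,(1+1/n)^{|A_j\cap C|-|A_i\cap C|}\}$. In all other cases do nothing.
\end{enumerate}
\end{algorithm*}

For fixed $i,j,v$, the proposed exchange is an involution, and it is accepted with the Metropolis probability for $\pi$. This probability is at least $1/3$. The chain is therefore reversible with respect to $\pi$. It is irreducible, and being lazy it has no negative eigenvalue.

\begin{lemma}\label{lem:gap}
If $\btw(G)\le t$, then the exchange dynamics has $\trel\le288\,KDn\Lambda$.
\end{lemma}
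\begin{proof}
Let $F:\Omega^D\to\mathbb R$. Write $j\prec i$ if $\ell(j)=\ell(i)-1$. Define
\begin{align*}
\cL_i(F)&=\E_\pi\sum_{v\in A_i}(\text{change in $F$ when $v$ is removed from $A_i$})^2,\\
\cX_{ij}(F)&=\E_\pi\sum_{C\in\cC(A_i,A_j)}(\text{change in $F$ when $A_i$ and $A_j$ exchange $C$})^2,
\end{align*}
and put $\mathcal Q=\sum_i\cL_i(F)+\kappa^{-1}\sum_{j\prec i}\cX_{ij}(F)$. A given removal has probability at least $1/(8Dn\Lambda)$, and a given exchange has probability at least $1/(12Dn\kappa)$. Hence
\begin{equation}\label{eq:dirichlet}
\cE(F)\ge \mathcal Q/(24Dn\Lambda).
\end{equation}
By Jensen's inequality, averaging $F$ over coordinates other than $i$ does not increase $\cL_i(F)$. Likewise, averaging over coordinates other than $i$ and $j$ does not increase $\cX_{ij}(F)$.

Since $\pi$ is a product measure, $F$ has a Hoeffding decomposition $F=\sum_{U\subseteq\{1,\dots,D\}}F_U$. The summands are orthogonal in $L^2(\pi)$, each $F_U$ depends only on the coordinates in $U$, and the conditional expectation of $F$ given the coordinates in a set $T$ is $\sum_{U\subseteq T}F_U$. Put
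\[
s_i=\sum_{U\ne\emptyset,\ \min U=i}\|F_U\|^2,\qquad s^{(\ell)}=\sum_{\ell(i)=\ell}s_i ,
\]
so that $\Var_\pi(F)=\sum_\ell s^{(\ell)}$.

Fix $i$, and let $T=\{i+1,\dots,D\}$ and $g=\sum_{U\subseteq T+i}F_U$. Once the coordinates in $T$ are fixed, $g$ is a function of $A_i$. Its variance, averaged over those coordinates, is $s_i$.

\begin{claim}\label{claim:bottom}
If $\ell(i)=0$, then $s_i\le K\cL_i(F)$.
\end{claim}
\begin{claimproof}
Fix the coordinates in $T$. For $v\in A$ let $A_{\le v}=\{u\in A:u\le v\}$. Then
\[
\Var_{\mu_0}(g)\le\E_{\mu_0}\bigl(g(A)-g(\emptyset)\bigr)^2\le n\,\E_{\mu_0}\sum_{v\in A}\bigl(g(A_{\le v})-g(A_{\le v}-v)\bigr)^2 .
\]
The sets $A$ with $A_{\le v}=A'$ have total probability at most $(1+1/n)^n\mu_0(A')$. So $\Var_{\mu_0}(g)\le3n\cL_{\mu_0}(g)$. Average over the coordinates in $T$ and use $\cL_i(g)\le\cL_i(F)$.
\end{claimproof}

For $j\prec i$ define $f_{ij}=\sum_{\{i,j\}\subseteq U\subseteq T+i+j}F_U$.

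\begin{claim}\label{claim:level}
If $j\prec i$, then $s_i\le K\bigl(\cL_i(F)+6\cX_{ij}(F)+24n\|f_{ij}\|^2\bigr)$.
\end{claim}
\begin{claimproof}
Let $h=\sum_{j\in U\subseteq T+j}F_U$. Then $F'=g+h+f_{ij}$ is the conditional expectation of $F$ given the coordinates in $T+i+j$. Fix the coordinates in $T$ and let $\nu=\mu_{\ell(i)}$. Now $g$ depends only on $A_i$, and $h$ only on $A_j$. Theorem~\ref{thm:twocopy} gives
\[
\Var_\nu(g)\le K\bigl(\cL_\nu(g)+\cX_\nu(F'-f_{ij})\bigr)\le K\bigl(\cL_\nu(g)+2\cX_\nu(F')+2\cX_\nu(f_{ij})\bigr).
\]
Exchanging is an involution on the triples $(A,B,C)$ that preserves $\nu(A)\nu(B)$, and each pair has at most $n$ components. Hence $\cX_\nu(f_{ij})\le4n\,\E_{\nu\otimes\nu}f_{ij}^2$. In these expressions $A_j$ has distribution $\nu$. By~\eqref{eq:ladder}, replacing it by $\mu_{\ell(j)}$ costs a factor of at most $3$. Average over the coordinates in $T$, and use $\cL_i(g)\le\cL_i(F)$ and $\cX_{ij}(F')\le\cX_{ij}(F)$.
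\end{claimproof}

Every set $U$ occurring in $f_{ij}$ has smallest element $j$ and second smallest element $i$. By orthogonality, $\sum_{i:\,j\prec i}\|f_{ij}\|^2\le s_j$ for each $j$. Average Claim~\ref{claim:level} over the $\kappa$ choices of $j$, and sum over the copies $i$ at a level $\ell\ge1$. As $24nK/\kappa=1/2$, we get
\[
s^{(\ell)}\le K\sum_{\ell(i)=\ell}\Bigl(\cL_i(F)+\frac6\kappa\sum_{j:\,j\prec i}\cX_{ij}(F)\Bigr)+\frac12\,s^{(\ell-1)} .
\]
Summing over $\ell$ and adding Claim~\ref{claim:bottom} yields $\Var_\pi(F)\le6K\mathcal Q+\frac12\Var_\pi(F)$. Thus $\Var_\pi(F)\le12K\mathcal Q$, and~\eqref{eq:dirichlet} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $t\le n$. The initial state has stationary probability at least $(1+\Lambda)^{-nD}$. By Fact~\ref{fact:markov} and Lemma~\ref{lem:gap}, the exchange dynamics is within distance $\varepsilon$ of $\pi$ after
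\[
\bigl\lceil 288\,KDn\Lambda\,\bigl(nD\ln(1+\Lambda)+\ln(1/\varepsilon)\bigr)\bigr\rceil
\]
steps. Both $K$ and $D$ are at most $(1+n\Lambda)^{t+O(1)}$. Returning $A_D$ proves (i).

For (ii), write $1/Z=a_0a_1\cdots a_m$, where
\[
a_0=\frac1{Z_0}=\mu_0(\emptyset),\qquad a_\ell=\frac{Z_{\ell-1}}{Z_\ell}=\E_{A\sim\mu_\ell}(1+1/n)^{-|A|}\quad(1\le\ell\le m).
\]
Each $a_\ell$ is the mean under $\pi$ of a function with values in $[0,1]$, and $a_\ell\ge1/3$ by~\eqref{eq:ladder}. Put $\eta=\varepsilon/(12(m+1))$. Make $O(\eta^{-2}\log(m+1))$ independent runs, each to within distance $\eta/2$ of $\pi$. By Hoeffding's inequality, with probability at least $7/8$ every empirical mean is within $\eta$ of its $a_\ell$. Each factor then has relative error at most $\varepsilon/(4(m+1))$, so the inverse of their product is within a factor $1\pm\varepsilon$ of $Z$.

All transition probabilities are rationals of polynomial length. They can be simulated with fair bits with exponentially small error, which is absorbed by decreasing $\varepsilon$ by a constant factor.
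\end{proof}

\subsection{Sampling in Terms of Reconfiguration Thresholds}

A graph has bipartite treewidth at most one if and only if it has no even hole. Forests have both thresholds at most one~\cite{KMM12}, while an even hole has both thresholds at least two. So a hereditary class has threshold at most one, under either rule, exactly when its members are even-hole-free.

\begin{corollary}\label{cor:classes}
At polynomially bounded fugacities, the hard-core model has a polynomial-time approximate sampler and an FPRAS on each of the following classes:
\begin{enumerate}[{\normalfont(i)}]
\item the even-hole-free graphs;
\item any hereditary class $\Pi$ with $\MTJ(\Pi)<\infty$;
\item for fixed $k$, the graphs with no induced $K_{k,k}$ and no even hole longer than $k$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to bound the bipartite treewidth. For (i) this was done above.

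For (ii), let $\MTJ(\Pi)\le k$ with $k\ge1$, and let $H\in\Pi$ be bipartite. The vertices of a cycle of length $2r$ in $H$ induce a graph with exactly two independent sets of size $r$, and these are disjoint. Hence $r\le k$; this is a case of the pumpkin bound in~\cite{BJM16}. In a depth-first search forest of $H$, each edge therefore joins a vertex to one of its $2k-1$ nearest ancestors. Taking each vertex with these ancestors as a bag shows that $H$ has treewidth at most $2k-1$.

For (iii), Wei{\ss}auer~\cite{W19} proved that the graphs with no $K_{k,k}$ subgraph and no hole longer than $k$ have bounded treewidth. In a bipartite graph every $K_{k,k}$ subgraph is induced and every hole is even.
\end{proof}

Part (ii) is unlikely to extend to the TAR threshold, even for the value two.

\begin{proposition}\label{prop:bis}
There is a hereditary class $\Pi$ with $\TAR(\Pi)=2$ such that an FPRAS for the number of independent sets on $\Pi$ gives an FPRAS for \#BIS.
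\end{proposition}
\begin{proof}
Let $\Pi$ consist of the graphs in which every connected induced bipartite subgraph has a side whose vertices all have degree at most two in that subgraph. This class is hereditary and contains $C_4$, so $\TAR(\Pi)\ge2$.

For the upper bound we use minimal sets as in~\cite{BJM16}. It suffices to reconfigure $I$ to $J$ when these sets have equal size and partition $V$. Choose a minimal nonempty $S\subseteq J$ with $|N(S)|\le|S|$. If $|S|=1$, move a token onto $S$, taking it from $N(S)$ if that set is nonempty. Otherwise minimality implies that $|N(S)|=|S|$, and that $G[N[S]]$ is connected and has minimum degree at least two. One of its sides has maximum degree two, so it is a cycle. Going around the cycle moves the tokens from $N(S)$ to $S$ with a buffer of size two. In either case, delete $S$ and the vacated vertices and use induction.

An FPRAS for bipartite graphs of maximum degree six gives one for \#BIS~\cite{CGG16}. Let $H$ be such a graph, with sides $L$ and $R$, with $n$ vertices and with $z$ independent sets. Put $q=\lceil4n/\varepsilon\rceil$ and subdivide each edge once. Assign fugacity $q-1$ to the new vertices, $1$ to the vertices of $L$, and $q^{\deg(v)}$ to each $v\in R$. Let $e(X,Y)$ count the edges of $H$ between $X\subseteq L$ and $Y\subseteq R$. The independent sets that meet $L$ in $X$ and $R$ in $R\setminus Y$ have total weight $q^{e(L,R\setminus Y)+e(L\setminus X,Y)}=q^{|E(H)|-e(X,Y)}$. Therefore
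\[
q^{-|E(H)|}Z=\sum_{Y\subseteq R}\ \prod_{u\in L}\bigl(1+q^{-|N_H(u)\cap Y|}\bigr),
\]
which lies between $z$ and $(1+1/q)^nz\le e^{\varepsilon/4}z$. The clique blow-up of this instance has polynomial size and exactly $Z$ independent sets. It belongs to $\Pi$ by Proposition~\ref{prop:blowup}.
\end{proof}

\section{Sampling by Token Addition Removal}\label{sec:glauber}

We now determine when TAR steps alone suffice.

\subsection{Mixing Time in Terms of Bipartite Pathwidth}

The upper bound is due to Dyer, Greenhill and M\"uller. We recall their argument in the form that we need, with individual fugacities.

\begin{proposition}[{cf.~\cite{DGM21}}]\label{prop:dgm}
If $\bpw(G)\le p$, then the Glauber dynamics has $\trel\le2n^2\Lambda(1+n\Lambda)^{p+1}$.
\end{proposition}
\begin{proof}
Given $(A,B)$, list the vertices of $H=G[A\sd B]$ component by component, taking the components in their fixed order. Within a component, order the vertices by their last bags in a path decomposition of width at most $p$. Every prefix $S$ then has $|N_H(S)|\le p$. Start from $A$. For each $v$ in the list, remove the remaining tokens on $A\cap N_H[v]$ one at a time, and then add $v$ if $v\in B$. This is a TAR sequence to $B$ in which each vertex of $H$ changes once.

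Consider a step between $A'$ and $A'-u$. The larger set has the form $A'=A^{R,S}$, where $S$ is a prefix, $|R|\le p+1$, and $R$ lies in the component of $u$. The earlier components have been exchanged, and the later ones are untouched. So $(A,B)$ is determined by $A'$, $B^{R,S}$, $R$, $u$ and the information whether $u\in A$. As in~\eqref{eq:cs} and Claim~\ref{claim:congestion}, we obtain $\Var_\mu(g)\le n(1+n\Lambda)^{p+1}\cL_\mu(g)$.
\end{proof}

\begin{definition}[Weighted TAR threshold]
For $w:V\to[0,1]$ write $w(W)=\sum_{v\in W}w(v)$. The \emph{barrier} between $I,J\in\Omega$ is the least $b$ such that some TAR sequence from $I$ to $J$ has $w(W)\ge\min\{w(I),w(J)\}-b$ for all its members $W$. Let $\WTAR(G)$ be the supremum of the barrier over all $w$, $I$ and $J$.
\end{definition}

Large barriers come from the following construction. Let $H$ be bipartite with sides $I$ and $J$, and let $T$ be a connected spanning subgraph of $H$ of maximum degree at most three. For an independent set $W$ of $H$, let $u(W)$ be the number of edges of $T$ with no endpoint in $W$. These are exactly the edges of $T$ with one endpoint in $W\sd I$. Thus
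\begin{equation}\label{eq:cut}
\sum_{v\in W}\deg_T(v)=|E(T)|-u(W),\qquad u(W)=\#\{\text{edges of $T$ leaving }W\sd I\}.
\end{equation}

\begin{theorem}\label{thm:glauber}
For a hereditary class $\Pi$ the following are equivalent:
\begin{enumerate}[{\normalfont(i)}]
\item $\bpw(\Pi)<\infty$;
\item for some constant $c$, the Glauber dynamics has mixing time at most $(n\Lambda)^c$ for all $G\in\Pi$, all $\Lambda$, and all fugacities in $[1,\Lambda]$;
\item $\WTAR(\Pi)<\infty$.
\end{enumerate}
If $\Pi$ is closed under clique blow-ups, these conditions are also equivalent to polynomial mixing time on $\Pi$ with all fugacities equal to one.
\end{theorem}
\begin{proof}
Proposition~\ref{prop:dgm} and Fact~\ref{fact:markov} show that (i) implies (ii).

Assume (ii), and suppose that $w,I,J$ have barrier $b>0$ in $G\in\Pi$. Put $\lambda_v=\Lambda^{w(v)}$. Let $\cB$ consist of the independent sets $W$ with $w(W)\le\min\{w(I),w(J)\}-b$. Let $\cA$ consist of the sets reachable from $I$ by TAR sequences that avoid $\cB$. Then $I\in\cA$ and $J\notin\cA$, so~\eqref{eq:bottleneck} gives
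\begin{equation}\label{eq:barrier}
\trel\ge\Lambda^b/2^{n+1}.
\end{equation}
Letting $\Lambda\to\infty$ with $G$ fixed shows $b\le c$. This proves (iii).

Now suppose that (i) fails, and fix $d$. By Fact~\ref{fact:minors} and heredity, some bipartite $H\in\Pi$ has a spanning subgraph $T$ that is a subdivision of $T_d$. Let $I,J$ be its sides and put $w(v)=\deg_T(v)/3$, so that $w(I)=w(J)=|E(T)|/3$. Along a TAR sequence from $I$ to $J$, the set $W\sd I$ passes from $\emptyset$ to $V(H)$ by changing one vertex at a time. At some point it contains exactly $i$ vertices of $T_d$, with $i$ as in Fact~\ref{fact:iso}. At that point at least $c_0d$ edges of $T_d$ have exactly one endpoint in $W\sd I$, and each of the corresponding paths of $T$ contains an edge leaving $W\sd I$. By~\eqref{eq:cut}, the barrier is at least $c_0d/3$. As $d$ is arbitrary, (iii) fails.

For the last statement, (ii) includes the case of fugacity one. Conversely, if (i) fails, take $H$ and $w$ as above and put $\Lambda=q^3$ for an integer $q$. The fugacities $q^{\deg_T(v)}$ are integers, and the clique blow-up has at most $|V(H)|q^3$ vertices. A uniform independent set of the blow-up projects to the hard-core distribution on $H$, and a Glauber update changes the projection in at most one vertex. Applying~\eqref{eq:bottleneck} to the preimages of $\cA$ and $\cB$ gives $\trel\ge q^{c_0d}/2^{|V(H)|+1}$, as in~\eqref{eq:barrier}. Letting $q\to\infty$ excludes every polynomial bound of degree less than $c_0d/3$.
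\end{proof}

\subsection{Obstructions to Fast Mixing in Tree-Like Graphs}

Quantitative lower bounds follow by testing a recursive majority, as was done for the Ising model on trees by Berger, Kenyon, Mossel and Peres~\cite{BKMP05}.

\begin{theorem}\label{thm:slow}
Let all fugacities equal one.
\begin{enumerate}[{\normalfont(i)}]
\item There are arbitrarily large chordal graphs on which the Glauber dynamics has mixing time $n^{\Omega(\log n)}$.
\item There is $c>0$ such that, for every sufficiently large $t$, there are arbitrarily large graphs of treewidth at most $t$ on which it has mixing time at least $n^{ct}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $q\ge12$, and let $T$ be the complete ternary tree of depth $d\ge1$. Working upward from the leaves, choose fugacities of the form $\lambda_v=2^{k_v}-1$ so that
\[
r_v:=\lambda_v\prod_{x\text{ child of }v}(1+r_x)^{-1}
\]
lies in $[1,3]$ at the root and in $[q,3q]$ elsewhere. This is possible because consecutive numbers of this form have ratio at most three. We have $\lambda_v\le3q(1+3q)^3\le192q^4$.

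By the standard tree recursion, the hard-core distribution on $T$ is generated from the root downward. A vertex $v$ is vacant if its parent is occupied. Otherwise it is occupied with probability $r_v/(1+r_v)$, independently of earlier choices. Let $\sigma_v$ be the occupation indicator of $v$ plus the depth of $v$, modulo two. Given the value at the parent, $\sigma_v$ differs from it with probability at most $1/q$.

Put $f_v=\sigma_v$ at the leaves. At any other vertex, let $f_v$ be the majority of the values $f_x$ of its children. Given $\sigma$ at the parent of $v$, the value $f_v$ differs from it with probability at most $2/q$. This follows by induction from $1/q+3(2/q)^2\le2/q$. Let $f$ be the value at the root. Given $\sigma$ at the root, $f$ differs from it with probability at most $3(2/q)^2\le1/12$. So $f$ takes each of its two values with probability at least $1/5$, and $\Var(f)\ge1/8$.

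Changing a given leaf can alter $f$ only if, at each of its $d$ proper ancestors, the two children off the path to that leaf have different values $f_x$. Given $\sigma$ on this path, these $d$ events are independent and each has probability at most $4/q$.

Replace each vertex $v$ by a graph with exactly $\lambda_v$ nonempty independent sets, and join the graphs of adjacent vertices completely. A uniform independent set of the result projects to the hard-core distribution on $T$. Regard $f$ as a function of this independent set. A stationary Glauber step changes $f$ with probability at most $(4/q)^d$. Hence $\cE(f)\le\frac12(4/q)^d$, and
\[
\trel\ge\tfrac14(q/4)^d .
\]

For (i), replace $v$ by a clique of size $\lambda_v$ and take $q=3^d$. The graph is chordal and has $2^{O(d)}$ vertices, while $\trel=2^{\Omega(d^2)}$.

For (ii), replace $v$ by $k_v$ pairwise nonadjacent vertices and take $q=2^s$, where $s=\lfloor(t-15)/8\rfloor\ge4$. Then $k_v\le4s+8$, so the treewidth is at most $8s+15\le t$. For large $d$ we have $n\le(4s+8)3^{d+1}\le4^d$, and hence $\trel\ge\frac14n^{(s-2)/2}$. In both cases Fact~\ref{fact:markov} finishes the proof.
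\end{proof}

\section{Obstructions at Large Bipartite Treewidth}\label{sec:beyond}

Theorem~\ref{thm:glauber} has a counterpart for exchanges. The two-copy inequality holds with a polynomial constant on exactly those hereditary classes that have bounded bipartite treewidth.

\begin{proposition}\label{prop:converse}
If $\Pi$ is hereditary and $\btw(\Pi)=\infty$, then there is no constant $c$ such that~\eqref{eq:twocopy} holds throughout $\Pi$ with $K=(n\Lambda)^c$.
\end{proposition}
\begin{proof}
Fix $k\ge3$. Let $T_0$ be a wall so large that deleting any $k$ edges leaves a component with more than three quarters of the vertices; the intact rows and columns provide this component. By Fact~\ref{fact:minors}, some bipartite $H\in\Pi$, with sides $I$ and $J$, is spanned by a subdivision $T$ of $T_0$. Put $\lambda_v=q^{\deg_T(v)}$ and $\Lambda=q^3$. By~\eqref{eq:cut} we have $\mu(W)\le q^{-u(W)}$, and $u(W)=0$ only for $W\in\{I,J\}$.

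Let $x(W)$ be the fraction of the vertices of $T_0$ that lie in $W\sd I$. Put $g(W)=1$ if $x(W)>1/2$, and $g(W)=0$ otherwise. If $u(W)\le k$, then $|x(W)-g(W)|<1/4$. A removal changes $u$ by at most three and $x$ by at most $1/|V(T_0)|$. So it preserves $g$ whenever $u(W)\le k-3$. An exchange preserves both $u(A)+u(B)$ and $x(A)+x(B)$. If $u(A)+u(B)\le k$, it therefore preserves $g(A)+g(B)$, which is the integer nearest to $x(A)+x(B)$.

As $q\to\infty$ with $H$ fixed, we get $\cL_\mu(g)+\cX_\mu(g\oplus g)=O(q^{-(k-2)})$, while $\Var_\mu(g)\to1/4$. This forces $c\ge(k-2)/3$, and $k$ was arbitrary.
\end{proof}

For minor-closed restrictions the obstruction applies to every algorithm. Given a class $\cM$, let $\Pi(\cM)$ be the hereditary class of graphs whose induced bipartite subgraphs all belong to $\cM$.

\begin{theorem}\label{thm:trichotomy}
Let $\cM$ be minor-closed, and consider the graphs in $\Pi(\cM)$ with at most $n$ vertices and all fugacities equal to one.
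\begin{enumerate}[{\normalfont(i)}]
\item If $\cM$ excludes a forest, then the Glauber dynamics mixes in polynomial time and there is an FPRAS.
\item If $\cM$ contains all forests but excludes a planar graph, then the worst-case mixing time of the Glauber dynamics is $n^{\Theta(\log n)}$ and there is an FPRAS.
\item If $\cM$ contains all planar graphs, then there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In (i) and (ii), the FPRAS comes from Fact~\ref{fact:minors} and Theorem~\ref{thm:main}. The upper bounds on the mixing time come from Proposition~\ref{prop:dgm}, using in (ii) that $n$-vertex graphs of bounded treewidth have pathwidth $O(\log n)$. In (ii) the class $\Pi(\cM)$ contains all chordal graphs, so Theorem~\ref{thm:slow} gives the lower bound.

For (iii), Goldberg, Jerrum and McQuillan~\cite{GJM15} proved that for a sufficiently large constant fugacity, which we take to be an integer, the hard-core partition function of planar graphs has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$. This partition function equals the number of independent sets of a clique blow-up of linear size. The blow-up belongs to $\Pi(\cM)$ by Proposition~\ref{prop:blowup}.
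\end{proof}

\section{Conclusion}

We related the sampling of independent sets in a hereditary class to the width of its exchange graphs. TAR steps mix in time polynomial in the size and the fugacities exactly when these graphs have bounded pathwidth. Adding component exchanges extends polynomial-time sampling to bounded treewidth. No weaker minor-closed condition on exchange graphs guarantees an FPRAS unless $\mathrm{NP}=\mathrm{RP}$.

Our running time is polynomial in $\Lambda$ rather than in $\log\Lambda$. In particular, Theorem~\ref{thm:main} does not contain the FPRAS for perfect matchings~\cite{OAI26}, which corresponds to line graphs with exponentially large fugacities. The main question we leave open is whether bounded bipartite treewidth admits an FPRAS for arbitrary fugacities given in binary. It would also be interesting to know whether a number of copies with a polynomial bound independent of $t$ suffices.

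\end{document}
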